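\documentclass[pre,aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bs}{\hat{\boldsymbol\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{{\cal N}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Asymptotic laws for the dynamical collision network in granular gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the network formed by the collisions of a granular gas. From simulations, Alvarez-Hamelin and Puglisi proposed that its most populated $k$-shell has index $k_{\max}\simeq0.9\av d$ in the homogeneous state, with $\av d$ the mean degree. They also proposed a recollision model that yields a $k^{-3}$ tail of shell populations and a $t^{-1}$ energy decay. We derive the asymptotic laws that replace these three fits. For a homogeneous gas with hard-disk collision rates, the triangle inequality between relative speeds makes the network an expander, whatever the inelasticity. This leads to $k_{\max}=\av d-(1+o(1))\sqrt{F\av d\ln\av d}$, where $F$ is the Fano factor of the collision number. For elastic disks the law is proved outright, with $F\ge9/8$ against $F=1$ for a random graph. For inelastic disks it rests on the usual Boltzmann description of homogeneous cooling. We then solve the recollision model for every probability $0<p<1$ of a random collision. The typical shell index grows as $\av d^{\ln2}$, its moment of order $a$ grows as $\av d^{2^a-1}$, and its tail is log-Poisson, with $k^{-3}$ as one tangent. The temperature decays as $\av d^{-p/(1-p)}$, up to logarithms. With a regularized clock this becomes $t^{-2p/(2-p)}$, which equals $t^{-1}$ only at $p=2/3$. The original clock has no thermodynamic limit.
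\end{abstract}

\pacs{45.70.-n, 51.10.+y, 89.75.Hc}
\maketitle

\section{Introduction}

A gas of inelastic hard disks is the simplest model of a dilute granular material~\cite{BP}. Left alone it cools, at first uniformly and then, if it is large enough, through the formation of clusters~\cite{GZ}. In the second stage the same grains meet again and again, and the Boltzmann equation ceases to apply.

Alvarez-Hamelin and Puglisi~\cite{AP} proposed to measure these recollisions by drawing one link per collision and decomposing the resulting network into $k$-cores. In homogeneous systems they found the shell structure of a random graph, with $k_{\max}\simeq0.9\av d$, and attributed the remaining differences to finite statistics. In clustered systems they found a $k^{-3}$ tail of shell populations. They then introduced a growing network, without spatial coordinates, whose simulation gave both this tail and the $t^{-1}$ decay of the energy.

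Later work on collision networks has mostly concerned their connected components~\cite{GKSZ,PSW16}. A recent numerical study again finds a close resemblance to random graphs~\cite{KLA}. The theory of cores is well developed for other networks. In the Erd\H os--R\'enyi graph the $k$-core appears at mean degree $k+(1+o(1))\sqrt{k\ln k}$~\cite{PSW96}, and further terms are known~\cite{PVW}. There are extensions to independent inhomogeneous links~\cite{Riordan} and to uniform graphs with given degrees~\cite{JL}. These do not cover a gas, where every link changes the velocities that govern the next ones. We know of no earlier calculation of the cores of a gas with hard-disk rates, and of no analytical treatment of the recollision model.

Here we provide both. For the homogeneous gas we show that the cores are fixed by the degrees, and we obtain the distance between $k_{\max}$ and $\av d$ with its exact constant. For the recollision model we obtain the scaling of all moments of the shell index, its tail, and the cooling exponent. All results concern stochastic dynamics, namely the Monte Carlo gas and the model of Ref.~\cite{AP}.

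Section II describes the gas. Section III defines the network and relates cores to degrees. Section IV treats homogeneous systems. Section V gives the shells of the recollision model and section VI its cooling. Conclusions are drawn in section VII.

\section{The granular gas of inelastic hard disks}

We consider $N$ disks of unit mass in two dimensions, with restitution coefficient $\alpha\in[0,1]$. A collision along the unit vector $\bs$ acts as
\begin{equation}\label{rule}
\bv_i'=\bv_i-\beta(\bg\cdot\bs)\bs,\qquad
\bv_j'=\bv_j+\beta(\bg\cdot\bs)\bs,
\end{equation}
where $\bg=\bv_i-\bv_j$ and $\beta=(1+\alpha)/2$. It conserves momentum and lowers $\sum_l|\bv_l|^2$ by $\frac12(1-\alpha^2)(\bg\cdot\bs)^2$. The homogeneous gas is described by the Direct Simulation Monte Carlo (DSMC) dynamics~\cite{Bird}, in which each pair collides along $\bs$ at rate $|\bg\cdot\bs|\,d\bs/N$.

In the Homogeneous Cooling State (HCS) the velocity distribution has the scaling form $v_0^{-2}G(\bv/v_0)$, and $v_0(t)^2$ follows the Haff law $t^{-2}$~\cite{BP,MM}. We use the scaled velocity $\bc=\bv/v_0$ and the scaled time $\vartheta=\int v_0\,dt$. A tagged particle then obeys $d\bc/d\vartheta=\gamma\bc$ between collisions, with a constant $\gamma\ge0$. It collides at rate $G(\bw)|(\bc-\bw)\cdot\bs|\,d\bw\,d\bs$, and its stationary distribution is $G$. Let $\cN(\vartheta)$ be its number of collisions. The standard kinetic description amounts to the following statement.

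\begin{itemize}
\item[(K)] The profile $G$ is continuous and positive, with all moments finite. As $N\to\infty$ at fixed time, the histogram of the numbers of collisions of the $N$ particles and its mean converge in probability to the law and the mean of $\cN$.
\end{itemize}

For $\alpha=1$ and independent Maxwellian initial velocities we verify (K) in section IV. For $\alpha<1$ we assume it. It is used in Theorem~\ref{thm:hom} and nowhere else.

Visco, van Wijland and Trizac~\cite{VWT} showed that $\cN$ is not Poissonian even at equilibrium. For the ratio of its variance to its mean they obtained $9/8$ in a Gaussian approximation, and about $1.14$ with a Sonine correction in two dimensions. We will see that this ratio controls the cores.

In the clustered regime, simulations give an energy decay $t^{-1}$ in two dimensions~\cite{NBC} and about $t^{-6/5}$ in three~\cite{PJDR}. The recollision model was meant to account for the first of these.

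\section{The network of collisions and its $k$-cores}

Each particle is a node and each collision is a link. Repeated links are counted with their multiplicity, and $d_i$ is the degree of node $i$.

\begin{definition}
The {\em $k$-core} is the largest set of nodes in which every node has at least $k$ links to the others. The {\em shell index} $K_i$ is the largest $k$ whose core contains $i$. The $k$-{\em shell} is the set of nodes with $K_i=k$, and $k_{\max}$ is the index of a most populated shell.
\end{definition}

The $k$-core is what remains after deleting, one at a time, nodes with fewer than $k$ remaining links. In this section $m=N^{-1}\sum_id_i$. For a set $S$ of $uN$ nodes, $n_{\rm in}(S)$ counts the links inside $S$ and $n_{\rm cut}(S)$ counts those between $S$ and its complement.

\begin{lemma}\label{lem:exp}
For the DSMC gas with any $\alpha$ and any initial velocities, the following hold with probability at least $1-2/N$, at all times and for all nonempty $S$:
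\begin{align}
n_{\rm in}(S)&\le3u\,n_{\rm cut}(S)+2|S|\ln(e/u)&&\text{if }u\le1/8,\label{E1}\\
n_{\rm cut}(S)&\ge|S|\,[m/7-2\ln(e/u)]&&\text{if }u\le1/2.\label{E2}
\end{align}
\end{lemma}

\pf Given the past, the next collision involves the pair $\{i,j\}$ with probability $P_{ij}\propto|\bv_i-\bv_j|$. Hence $P_{ij}\le P_{il}+P_{jl}$. We average this over the third point, as is done for metric cut problems~\cite{FK}. Let $P_{\rm in}$, $P_{\rm cut}$ and $P_{\rm out}$ be the probabilities that the link has two, one or no ends in $S$. Summing over pairs in $S$ and over $l\notin S$, and then exchanging $S$ with its complement, gives
\[
P_{\rm in}\le\frac u{1-u}P_{\rm cut},\qquad P_{\rm out}\le\frac{1-u}uP_{\rm cut}.
\]
The three probabilities sum to one, so $P_{\rm cut}\ge u(1-u)$.

It follows that $\exp[(1-e^{-1})u(1-u)n-n_{\rm cut}]$ is a supermartingale in the number $n=mN/2$ of collisions. For $u\le1/8$ so is $\exp[n_{\rm in}-3u\,n_{\rm cut}]$. Indeed one collision multiplies it on average by
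\[
1+(e-1)P_{\rm in}-(1-e^{-3u})P_{\rm cut}\le1,
\]
because $(e-1)u/(1-u)\le2u\le1-e^{-3u}$.

A positive supermartingale starting from $1$ ever exceeds $e^y$ with probability at most $e^{-y}$. Take $y=2|S|\ln(e/u)$. There are at most $(eN/j)^j$ sets of size $j$, so the total probability of failure is at most $2\sum_{1\le j\le N/2}(j/eN)^j\le2/N$. Finally $(1-e^{-1})/4>1/7$, which gives Eq.~(\ref{E2}). \epf

These inequalities reduce the cores to the degrees. Let $\phi(k)$ be the fraction of nodes with $d_i<k$, and let $\Delta(k)=N^{-1}\sum_i\max(d_i-k,0)$.

\begin{theorem}\label{thm:core}
On the event of Lemma~\ref{lem:exp}, at all times and for every $k\ge1$:
\begin{enumerate}
\item[(i)] Let $u\le1/8$ be a positive multiple of $1/N$ and $\rho=6uk+4\ln(e/u)$. If $\phi(k+\rho)\le u/2$, the $k$-core has more than $(1-u)N$ nodes.
\item[(ii)] If $7[\Delta(k)+2]/m<\min\{\phi(k),1/8\}$, the $k$-core has at most $N\exp\{1-[k-6\Delta(k)]/4\}$ nodes.
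\end{enumerate}
\end{theorem}

\pf (i) We use the sparseness of small sets to stop the deletions, an argument familiar from random graphs~\cite{Luczak}. Suppose that $uN$ nodes are deleted, and let $S$ be the first $uN$ of them. Each had fewer than $k$ links left when deleted, so $n_{\rm cut}(S)\le k|S|$. At least half of them have degree at least $k+\rho$, and thus more than $\rho$ links to nodes deleted earlier. Then $n_{\rm in}(S)>\rho|S|/2$, which contradicts Eq.~(\ref{E1}).

(ii) Let $U$ be the $k$-core, assumed nonempty. Since $2n_{\rm in}(U)\ge k|U|$,
\[
n_{\rm cut}(U)\le\sum_{i\in U}(d_i-k)\le N\Delta(k).
\]
Let $uN$ be the size of the smaller of $U$ and its complement. Equation~(\ref{E2}) and $u\ln(e/u)\le1$ give $u\le7[\Delta(k)+2]/m$. The complement has at least $\phi(k)N$ nodes, so the smaller set is $U$, and $u\le1/8$. Equation~(\ref{E1}) now gives $k/2\le3\Delta(k)+2\ln(e/u)$, as required. \epf

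\section{Results: homogeneous systems}

We now let $N\to\infty$ and write $m=\av{\cN}$ for the limiting mean degree.

\begin{theorem}\label{thm:hom}
Consider the elastic gas at equilibrium, or an inelastic HCS satisfying (K). The limit $F=\lim_{\vartheta\to\infty}{\rm Var}(\cN)/\av{\cN}$ exists and is positive. For every $\epsilon>0$ and all sufficiently large $m$, with probability tending to one as $N\to\infty$,
\begin{equation}\label{kmax}
\left|k_{\max}-m+\sqrt{Fm\ln m}\right|\le\epsilon\sqrt{m\ln m}.
\end{equation}
The same window contains the shell indices of all particles but a fraction $o(m^{-1/2})$. In the elastic case $F\ge9/8$.
\end{theorem}

\pf {\it Step 1: (K) holds at equilibrium.} This is a case of propagation of chaos~\cite{Sznitman}, and the direct check is short. Here $\gamma=0$, $\vartheta=t$, and the velocities are independent Maxwellians at every time.

For $z\in[0,1]$ let $f_z(\bv,t)$ be the mean of $z^{\cN(t)}$ for a tagged particle started at $\bv$. Then $\partial_tf_z=\int G(\bw)H_z(\bv,\bw)d\bw$, where
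\[
H_z(\bv,\bw)=\int d\bs\,|(\bv-\bw)\cdot\bs|\,[zf_z(\bv')-f_z(\bv)],\qquad |H_z|\le C|\bv-\bw|.
\]
Consider $\Phi(t')=\av{\prod_{i=1,2}z_i^{d_i(t')}f_{z_i}(\bv_i(t'),t-t')}$. All its factors lie in $[0,1]$, so
\[
|\dot\Phi|\le\sum_{i=1,2}\Big\langle\Big|\frac1N\sum_{j\ge3}H_{z_i}(\bv_i,\bv_j)-\int G(\bw)H_{z_i}(\bv_i,\bw)d\bw\Big|\Big\rangle+O(N^{-1})=O(N^{-1/2}).
\]
Comparing $\Phi(0)$ with $\Phi(t)$ shows that $d_1$ and $d_2$ become independent copies of $\cN$. The histogram therefore converges. Its mean converges too, because $\av{d_1}=(1-1/N)\av{\cN}$ gives uniform integrability.

{\it Step 2: the tail of $\cN$.} We follow the spectral method for additive functionals~\cite{KM}. Let $W(\bc,\bc')$ be the rate density of jumps of the tagged velocity, $r(\bc)=\int W\,d\bc'$ the collision rate, and $\omega=\int Gr$. Thus $m=\omega\vartheta$. Put ${\bf y}=\bc'-\bc$. By Eq.~(\ref{rule}), $W$ is a constant times the integral of $G$ along the line $(\bw-\bc)\cdot\hat{\bf y}=|{\bf y}|/\beta$. So $W$ is bounded below on bounded sets.

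Let $V=1+|\bc|^2$. Since $\beta\ge1/2$, a collision gives
\[
|\bc'|^2\le|\bc|^2-\tfrac34(\bc\cdot\bs)^2+|\bc||\bw|+|\bw|^2.
\]
The mean of $\cos^2$ with weight $|\cos|$ is $2/3$, so $\int W(\bc,\bc')V(\bc')d\bc'\le\frac12rV+CV$. Also $r\to\infty$ as $|\bc|\to\infty$. Therefore, for $\xi\le1/2$,
\begin{equation}\label{lyap}
\gamma\bc\cdot\nabla V+e^\xi\int W(\bc,\bc')V(\bc')d\bc'-rV\le-V+C.
\end{equation}
It follows that $P_\xi f(\bc)=\av{e^{\xi\cN(1)}f(\bc(1))}_{\bc}$ is a bounded operator in the norm $\sup|f|/V$, analytic for $|\xi|<1/2$.

Harris' theorem~\cite{HM} states that a Markov operator has a spectral gap in this norm under two conditions. The first is $P_0V\le aV+C$ with $a<1$, which follows from Eq.~(\ref{lyap}). The second is that the transition laws from each set $\{V\le R\}$ dominate a common nonzero measure. Trajectories with exactly one collision provide this measure.

The simple isolated eigenvalue $1$ of $P_0$ thus continues to an analytic eigenvalue $e^{\mu(\xi)}$~\cite{Kato}, and $\ln\av{e^{\xi\cN}}=\vartheta\mu(\xi)+O(1)$ near $\xi=0$. Noninteger times are covered, for real $\xi$, by the monotonicity of $\cN$. With $F=\mu''(0)/\omega$,
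\begin{equation}\label{cum}
\ln\av{e^{\xi(\cN-m)}}=m\,[F\xi^2/2+O(\xi^3)]+O(1).
\end{equation}

To see that $F>0$, define $\psi(\bc)=\int_0^\infty[\av{r(\bc(\vartheta))}_{\bc}-\omega]\,d\vartheta$. The gap gives $|\psi|\le CV$. The process $\cN-\omega\vartheta+\psi(\bc(\vartheta))$ is a martingale, and summing its squared jumps gives
\begin{equation}\label{GK}
F\omega=\iint G(\bc)W(\bc,\bc')\,[1+\psi(\bc')-\psi(\bc)]^2\,d\bc\,d\bc'.
\end{equation}
The bracket cannot vanish for both $(\bc,\bc')$ and $(\bc',\bc)$, so $F>0$.

Set $b=\sqrt{Fm\ln m}$ and $\xi=y\ln m/b$. The right side of Eq.~(\ref{cum}) becomes $(y^2/2+o(1))\ln m$ for each real $y$. The G\"artner--Ellis theorem~\cite{DZ} then gives the Gaussian rate
\begin{equation}\label{md}
\Pr(\cN<m-xb)=m^{-x^2/2+o(1)},\qquad x>0.
\end{equation}
Taking $\xi=\pm m^{-1/2}$ in Eq.~(\ref{cum}) also gives $\av{|\cN-m|}=O(\sqrt m)$.

{\it Step 3: the cores.} Fix $0<\delta<1$. By (K), $\phi$ and $\Delta$ converge to their values for $\cN$.

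First take $k_-=\lfloor m-(1+\delta)b\rfloor$ and $u=m^{-1/2-\delta/4}$, rounded to a multiple of $1/N$. Then $\rho=o(b)$, and Eq.~(\ref{md}) gives $\phi(k_-+\rho)\le m^{-1/2-\delta/2}\le u/2$. By Theorem~\ref{thm:core}(i), less than a fraction $u$ of the particles lies below shell $k_-$.

Next take $k_+=\lceil m-(1-\delta)b\rceil$. Now $\Delta(k_+)=O(b)$, while $\phi(k_+)=m^{-(1-\delta)^2/2+o(1)}\gg b/m$. By Theorem~\ref{thm:core}(ii), the $k_+$-core holds a fraction at most $e^{-m/5}$.

The remaining particles occupy $O(b)$ shells. One of these holds a fraction of order at least $1/b$, more than all the outside shells together. This proves Eq.~(\ref{kmax}).

{\it Step 4: the elastic bound.} Detailed balance makes $GW$ symmetric. Define
\[
{\cal E}(f,h)=\tfrac12\iint GW\,[f(\bc')-f(\bc)][h(\bc')-h(\bc)].
\]
Equation~(\ref{GK}) reads $F\omega=\omega+2{\cal E}(\psi,\psi)$. The definition of $\psi$ gives ${\cal E}(\psi,\chi)=\int G(r-\omega)\chi$, and we choose $\chi=|\bc|^2$ at unit temperature.

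A collision exchanges the normal components $(X+Y)/\sqrt2$ and $(X-Y)/\sqrt2$. Here $X,Y$ are standard Gaussians, weighted by $|Y|$ at collisions. They are then independent, with $\av{X^2}=1$ and $\av{Y^2}=2$. The normal component has mean square $3/2$ instead of $1$, so ${\cal E}(\psi,\chi)=\omega/2$. The jump of $\chi$ is $-2XY$, so ${\cal E}(\chi,\chi)=4\omega$. The Cauchy--Schwarz inequality gives ${\cal E}(\psi,\psi)\ge\omega/16$, that is $F\ge9/8$. \epf

The ratio $k_{\max}/\av d$ therefore tends to $1$. The value $0.9$ is consistent with a finite-time slope: for $F=9/8$, the derivative of $m-\sqrt{Fm\ln m}$ at $m=200$ is about $0.90$. The random graph obeys Eq.~(\ref{kmax}) with $F=1$~\cite{PSW96}. At equal mean degree, the dominant shell of the elastic gas lies below that of the random graph by an amount that diverges with time. The two networks thus differ systematically, although the relative difference is small.

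\section{A model for recollisions}

The model of Ref.~\cite{AP} starts from $N$ nodes without links. Write $p$ for its parameter $p_{hom}$, with $0<p<1$, and $q=1-p$. At each step a uniformly chosen node $i$ acts:
\begin{enumerate}
\item with probability $p$ it makes a {\em random link} to another uniformly chosen node;
\item with probability $q$ it makes a {\em chain} of $d_i$ links, each a copy of one of its links chosen uniformly.
\end{enumerate}
The links created during a chain may or may not be eligible for copying in that same chain. Our proofs cover both readings.

We let every node act at unit rate in a time $s$, which leaves the sequence of steps unchanged. Brackets now denote averages over realizations, and $K$ is the shell index of a given node. Since $d\av d/ds=2p+2q\av d$,
\begin{equation}\label{lam}
\lambda\equiv2qs=\ln\left(1+q\av d/p\right).
\end{equation}

\begin{theorem}\label{thm:shell}
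For all $N\ge2$ and $s\ge2$, with positive constants $c,C$ depending only on $p$ and on $a$ or $x$:
\begin{enumerate}
\item[(i)] for every real $a>0$,
\begin{equation}\label{mom}
c\,e^{(2^a-1)\lambda}\le\av{K^a}\le\av{d_i^a}\le C\,e^{(2^a-1)\lambda};
\end{equation}
\item[(ii)] for every $x>1$, with $J(x)=x\ln x-x+1$,
\begin{equation}\label{tail}
c\,\lambda^{-1/2}e^{-\lambda J(x)}\le\Pr(K\ge2^{x\lambda})\le C\,e^{-\lambda J(x)};
\end{equation}
\item[(iii)] as $s\to\infty$, $\ln K/\ln\av d\to\ln2$ in probability, uniformly in $N$.
\end{enumerate}
\end{theorem}

\pf {\it Families.} A random link and all its descendants under copying form a {\em family}. Its weight $w$ is its number of links. The two ends of a family lie in the $w$-core, so
\begin{equation}\label{sand}
\max w\le K_i\le d_i=\sum w,
\end{equation}
where the maximum and the sum run over the families at $i$. These are born at rate $2p$. A family changes only when one of its two ends makes a chain. At age $\tau$, the number $n$ of such chains is Poissonian with mean $2q\tau$, independently of the random links.

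Let $Z$ be the number of copies that a family of weight $w$ receives in a chain of length $d$. It is binomial in one reading and follows P\'olya's urn in the other. In both cases $\av Z=w$. Its factorial moment of order $j$ is
\[
d(d-1)\cdots(d-j+1)\,\frac{w^j}{d^j}\quad\text{or}\quad
d(d-1)\cdots(d-j+1)\,\frac{w(w+1)\cdots(w+j-1)}{d(d+1)\cdots(d+j-1)},
\]
and both are at most $w(w+1)\cdots(w+j-1)$. Uniformly in $d$, and for integer $a\ge1$, we obtain
\begin{equation}\label{Z}
{\rm Var}\,Z\le2w,\qquad\Pr(Z\ge1)\ge\frac{\av Z^2}{\av{Z^2}}\ge\frac13,\qquad\av{(w+Z)^a}\le(2w)^a+C_aw^{a-1}.
\end{equation}

Now condition on the {\em schedule}, that is, on all random links and on the times and initiators of all chains. If $w_n$ is the weight after $n$ chains, $M_n=w_n/2^n$ is a martingale of mean $1$. By Eq.~(\ref{Z}) its variance is at most $\sum_{l\ge0}2^{-l-1}=1$, and
\[
\av{M_{n+1}^a}\le\av{M_n^a}+C_a2^{-n}\av{M_n^{a-1}}.
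\]
Induction on $a$ bounds all integer moments uniformly in $n$, and hence all positive real moments. The Paley--Zygmund inequality supplies a lower bound. Given the schedule, we thus have
\begin{equation}\label{w}
\av{w_n^a}\le C\,2^{an},\qquad\Pr(w_n\ge2^{n-1})\ge1/8.
\end{equation}
Averaging $2^{an}$ over the Poisson law of $n$ gives $\exp[2q\tau(2^a-1)]$.

(i) With probability $1-e^{-2p}$, node $i$ has a family born before time $1$. Equations~(\ref{sand}) and~(\ref{w}) give the lower bound.

For the upper bound, group the families at $i$ by their age, in intervals $[l,l+1)$. The number $\nu$ of families in a group is Poissonian with mean at most $2p$, and $(\sum w)^a\le\nu^a\sum w^a$. The total weight of the group therefore has $a$th moment at most $C\exp[2ql(2^a-1)]$. We sum over $l\le s$, by Minkowski's inequality if $a\ge1$ and by subadditivity if $a<1$. The series is geometric and is bounded by a constant times its last term.

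(ii) The upper bound is Markov's inequality applied to Eq.~(\ref{mom}) with $2^a=x$. For the lower bound, take again a family born before time $1$. Its number of chains dominates a Poisson variable of mean $\lambda-2q$. By Stirling's formula, $n\ge x\lambda+1$ with probability at least $c\lambda^{-1/2}e^{-\lambda J(x)}$. Equation~(\ref{w}) completes the bound.

(iii) The upper bound follows from (ii), since $J(x)>0$ for $x>1$. Fix a small $\delta>0$. With probability tending to one, the oldest family at $i$ is born before $\delta s$ and undergoes at least $(1-2\delta)\lambda$ chains. By Eq.~(\ref{Z}), its first $\lfloor\delta\lambda\rfloor$ chains raise its weight to some $w_*\ge\delta\lambda/4$, again with probability tending to one. After $l$ further chains, $w/(2^lw_*)$ has mean $1$ and variance at most $1/w_*$. Chebyshev's inequality gives $K\ge2^{(1-3\delta)\lambda}$ with probability tending to one. \epf

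All moments of $K$ are finite, uniformly in $N$. At any fixed time the shell distribution therefore falls faster than every power of $k$. The exponents $2^a-1$ are those of a log-Poisson law, well known in turbulent intermittency~\cite{logP}. The typical shell index is $\av d^{\ln2+o(1)}$, far below the mean degree.

Equation~(\ref{tail}) also explains why a power law is seen. The logarithmic slope of the tail is $-J'(x)/\ln2=-\log_2x$. For large $\lambda$, the shell populations averaged over logarithmic bins thus have the local exponent
\begin{equation}\label{local}
-1-\log_2\left(\frac{\log_2k}\lambda\right).
\end{equation}
This varies only as a double logarithm of $k$, and it equals $-3$ at $k=2^{4\lambda}$. One run of Ref.~\cite{AP} has $p=0.9$ and $\av d=80$, so $\lambda\approx2.3$. Expression~(\ref{local}) then stays between $-2.5$ and $-3.5$ from $k\approx90$ to $k\approx8000$. At such a small $\lambda$ these numbers are only indicative.

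\section{Results: cooling in the recollision model}

As in Ref.~\cite{AP}, the nodes receive independent standard Gaussian velocities. Each new link applies Eq.~(\ref{rule}) with a uniformly distributed $\bs$. We take $\alpha<1$ and define $T(s)=\av{\sum_i|\bv_i|^2}/2N$, so that $T(0)=1$.

In the original model each collision advances physical time by $1/|\bg\cdot\bs|$. This quantity has infinite mean. We first regularize it, and return to the bare clock below. Fix any $\eta>0$, and let a collision at time $s$ last $1/Y$, where
\[
Y=\max\{|\bg\cdot\bs|,\eta\sqrt{T(s)}\}.
\]
Let $t(s)$ be the mean total duration of the collisions up to $s$, divided by $N$.

\begin{theorem}\label{thm:cool}
There are constants $C,L$, depending only on $p$ and $\alpha$, such that for every $s$, as $N\to\infty$,
\begin{equation}\label{T}
e^{-2ps}\le T(s)\le C(1+s)^Le^{-2ps}+o(1).
\end{equation}
Letting $N\to\infty$ and then $s\to\infty$, for every $\alpha<1$ and $\eta>0$,
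\begin{equation}\label{laws}
T=\av d^{-p/(1-p)+o(1)}=t^{-2p/(2-p)+o(1)}.
\end{equation}
\end{theorem}

\pf A node has no link with probability $e^{-2ps}$, and then keeps its initial velocity. This gives the lower bound. We must show that no other nodes retain appreciably more energy.

{\it Step 1: dissipation in a chain.} Let $\Gamma$ be the simple graph of the pairs linked so far, and $h_i$ its degrees. Chains create no new pairs, so $\Gamma$ is an Erd\H os--R\'enyi graph whose mean degree tends to $2ps$. The {\em star} of $j$ consists of $j$ and its neighbors $l\sim j$. Let $Q_j=\sum|\bv_l-\bar\bv|^2$, where the sum and the mean $\bar\bv$ are taken over the star.

A chain at $j$ conserves $\bar\bv$, so the loss of $\sum_i|\bv_i|^2$ equals the loss of $Q_j$. Each of its $d=d_j$ collisions selects any given neighbor with probability at least $1/2d$. The mean loss in one collision is therefore at least
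\[
\frac{1-\alpha^2}{8d}\sum_{l\sim j}|\bv_l-\bv_j|^2\ge\frac{1-\alpha^2}{8d}\,Q_j.
\]
The whole chain removes on average at least $\kappa Q_j$, with $\kappa=1-e^{-(1-\alpha^2)/8}$. Random links only add dissipation, so
\begin{equation}\label{diss}
\frac{dT}{ds}\le-\frac{q\kappa}{2N}\sum_j\av{Q_j}.
\end{equation}

{\it Step 2: few modes dissipate slowly.} Leaving the center out of each star can only lower $Q_j$. For one Cartesian component $v\in\mathbb R^N$, the sum over stars is thus at least the nonnegative form
\[
{\cal L}(v)=\sum_{j:h_j>0}\Big[\sum_{l\sim j}v_l^2-\frac1{h_j}\Big(\sum_{l\sim j}v_l\Big)^2\Big]=|y|^2-|Ay|^2.
\]
Here $y_i=\sqrt{h_i}\,v_i$, and $A_{ij}=(h_ih_j)^{-1/2}$ for $i\sim j$, with zero entries otherwise. This matrix has $\|A\|\le1$.

We set aside the nodes of low degree, as in the spectral theory of sparse random graphs~\cite{CO}. Fix an integer $L\ge25$ and let $B=\{i:h_i<L\}$. Let $A_0$ be $A$ with the rows and columns of $B$ set to zero. On a rooted subtree of $\Gamma$, for a parent $i$ and a child $l$ outside $B$,
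\[
\frac{2|y_iy_l|}{\sqrt{h_ih_l}}\le\frac1{\sqrt L}\left(\frac{y_i^2}{h_i}+y_l^2\right).
\]
Summing over links shows that $A_0$ restricted to a tree has norm at most $2/\sqrt L\le2/5$.

For fixed $R$, the ball of radius $R$ is a tree around all but $o(N)$ nodes, on average. At those nodes $(A_0^{2R})_{ii}\le(2/5)^{2R}$, and elsewhere this entry is at most $1$. The mean number of eigenvalues of $A_0$ with modulus above $1/2$ is therefore at most
\[
4^R\av{{\rm tr}\,A_0^{2R}}\le N[(16/25)^R+o(1)].
\]
Since $R$ is arbitrary, this number is $o(N)$.

Now require that $v$ and $Ay$ vanish on $B$, and that $y$ be orthogonal to the corresponding eigenvectors. These are at most $2|B|+o(N)$ linear conditions. Under them $Ay=A_0y$, and ${\cal L}(v)\ge\frac34|y|^2\ge\frac34L|v|^2$. By the min-max principle, at most $2|B|+o(N)$ eigenvalues of ${\cal L}$ lie below $3L/4$.

{\it Step 3: the energy balance.} The links and the directions $\bs$ are independent of the initial velocities, and each collision is a linear contraction. Given the links and directions, the covariance matrix of the velocities is thus at most the identity. Each slow mode carries a mean square of at most $1$ per component. Equation~(\ref{diss}) becomes
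\[
\frac{dT}{ds}\le-\Lambda\,[T-2\Pr(h_i<L)-o(1)],\qquad\Lambda=\tfrac34q\kappa L,
\]
with an error uniform on bounded intervals of $s$. The limiting Poisson law gives $\Pr(h_i<L)\le C(1+s)^Le^{-2ps}+o(1)$. We choose $L$ so that $\Lambda>2p$ and integrate. This proves Eq.~(\ref{T}), and Eq.~(\ref{lam}) gives the first law in Eq.~(\ref{laws}).

{\it Step 4: the clock.} Since $T$ decreases, $t\le\av d/(2\eta\sqrt{T(s)})\le Ce^{(2-p)s}$. For a lower bound, consider the collisions in $(s-1,s]$. Their mean number per node is $\bar n=(p/2q)(1-e^{-2q})e^{2qs}$. They cannot dissipate more energy than is present at time $s-1$, so
\[
\frac1N\Big\langle\sum Y^2\Big\rangle\le\left[\frac4{1-\alpha^2}+\eta^2\bar n\right]T(s-1)\le C\bar n\,T(s-1).
\]
H\"older's inequality gives $\bar n\le t^{2/3}[C\bar n\,T(s-1)]^{1/3}$, hence $t\ge c\,\bar n/\sqrt{T(s-1)}$. With Eq.~(\ref{T}) we find $\ln t=(2-p)s+O(\ln s)$, which gives the second law. \epf

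The exponent $2p/(2-p)$ takes every value between $0$ and $2$, and approaches the Haff value as $p\to1$. The chains dissipate so effectively that the decay rate is set by the probability of having never collided. This is why $\alpha$ drops out.

The bare clock cannot restore the $t^{-1}$ law in the thermodynamic limit, because isolated pairs undergo a form of inelastic collapse.

\begin{theorem}\label{thm:bare}
Let each collision last $1/|\bg\cdot\bs|$. For any fixed $a>0$, the temperature of a realization at total elapsed time $N^a$ tends to $1$ in probability as $N\to\infty$.
\end{theorem}

\pf Fix $s>0$. With probability tending to one, $\Gamma(s)$ has at least $cN$ isolated pairs that were linked before $s/2$. Put $n=\lceil2\log_2\ln N\rceil$. Independently, each such pair makes at least $n$ chains in $(s/2,s]$ with probability at least $e^{-qs}(qs)^n/n!=N^{-o(1)}$. So some pair does, with probability tending to one.

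Every chain doubles the number of links of an isolated pair. This pair therefore collides at least $2^n\ge\ln^2N$ times. Each collision multiplies the mean of $|\bg|^2$ by $(1+\alpha^2)/2$. By Markov's inequality, with probability tending to one its last collision lasts longer than $\exp(c\ln^2N)\gg N^a$.

The clock thus passes $N^a$ before time $s$. At that point the nodes without links still hold a fraction $e^{-2ps}-o(1)$ of the energy. Since $s$ is arbitrarily small, the claim follows. \epf

In both theorems $N\to\infty$ comes first. Nodes without links survive only while $2ps\lesssim\ln N$, and the constant $L$ is large for weak inelasticity. We therefore do not dispute the curves measured at $N=10^6$ in Ref.~\cite{AP}. The theorems show that their $t^{-1}$ slope is not a general long-time law of the model in the thermodynamic limit.

\section{Conclusions}

We have replaced three numerical laws for the collision network by asymptotic results. In the homogeneous DSMC gas the cores are determined by the degrees, for any inelasticity. The dominant shell lags behind the mean degree by $\sqrt{F\av d\ln\av d}$. The shell structure thus measures the fluctuations of the collision number, and it distinguishes an elastic gas from a random graph. For inelastic disks the explicit formula relies on the kinetic description (K), which we have not proved.

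In the recollision model the shell index has log-Poisson statistics, with typical value $\av d^{\ln2+o(1)}$. The exponent $-3$ is a point on the slowly varying curve~(\ref{local}). With a regularized clock the cooling exponent is $2p/(2-p)$, so agreement with the $t^{-1}$ decay of a clustered gas requires the choice $p=2/3$.

The clustered state of the deterministic gas remains open. One constraint does carry over, since $K_i\le d_i$ in every network. If the stretched exponential tails of the degree reported in Ref.~\cite{AP} persist, the $k^{-3}$ tail of the shells can only be an intermediate regime there as well. Measuring the exponents of $\av{K^a}$ in event driven simulations, and comparing them with $2^a-1$, would test the recollision mechanism more sharply than a fit of the tail.

\end{document}
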